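# A short proof of the upper bounds for private Bayesian estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ding, Majid and McKelvie showed that a Gaussian posterior mean can be estimated accurately, in polynomial time, under pure differential privacy. Their proof uses sum-of-squares robust estimators and a reduction from robustness to privacy. We give a direct proof that uses neither. It rests on one convex score, a top eigenvalue minimised over sample weights. The score has small sensitivity on every dataset, and on centred Gaussian data it is close to a multiple of the distance to the empirical mean. The same score also gives their upper bounds for private linear regression.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $a\lesssim b$ for $a\le Cb$ with $C$ absolute. An algorithm is *$\varepsilon$-DP* if replacing one sample changes the probability of any event by a factor of at most $e^\varepsilon$.

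Let $\mu\sim N(0,\Sigma)$ in $\mathbb R^d$, with $\Sigma$ known. Given $\mu$, let $x_1,\dots,x_n$ be i.i.d. $N(\mu,I)$, with empirical mean $\bar x$. The posterior mean is $\Lambda\bar x$, where $\Lambda=n\Sigma(I+n\Sigma)^{-1}$. For $\varepsilon>0$ and $\beta\in(0,1)$, put

$$L=\log\frac e\beta,\qquad \eta=\frac{d+L}{\varepsilon n},\qquad
\alpha_{\rm stat}=\frac{\operatorname{tr}\Lambda+\|\Lambda\|L}{\varepsilon n},\qquad
\alpha_{\rm comp}=\frac{\|\Lambda\|_{4/3}+\|\Lambda\|L^{3/4}}{\varepsilon^{1/2}n^{3/4}},$$

where $\|\cdot\|_{4/3}$ is the Schatten norm.

**Theorem 1.** *Let $R=2+\sqrt{L\operatorname{tr}\Sigma}$, and suppose that $n\ge C(d\log R+L)/\varepsilon+C(d+L)$. Each of the following guarantees holds with probability at least $1-\beta$.*

1. *There is an $\varepsilon$-DP estimator with $|\hat\mu-\Lambda\bar x|\lesssim\Gamma\,(1+\sqrt\varepsilon)\,\alpha_{\rm stat}$.*
2. *There is a polynomial-time $\varepsilon$-DP estimator with $|\hat\mu-\Lambda\bar x|\lesssim\Gamma\,(\alpha_{\rm stat}+\alpha_{\rm comp})$.*

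*Here $\Gamma=\log^{3/2}(2d)\sqrt{\log(e+d/\eta)}$. If $\Sigma$ is a multiple of $I$, one can take $\Gamma=\sqrt{\log(e+1/\eta)}$.*

This is the main theorem of [CDMM26], "Upper bounds for private Bayesian mean estimation", with its logarithms made explicit. That paper hides factors of $\log(1/\alpha)$, $\log\log(1/\beta)$ and, unless $\Sigma=I$, $\log d$, where $\alpha$ is the error. Our factors are of this kind, because $\alpha_{\rm stat}+\alpha_{\rm comp}\lesssim\sqrt\eta$.

The informal statement in [CDMM26] omits the condition $n\gtrsim L/\varepsilon$, which its proof uses. It also does not restrict $\varepsilon$. For $\varepsilon=O(1)$, our factor $1+\sqrt\varepsilon$ is a constant and our term $C(d+L)$ is redundant. Appendix A shows that the theorem is false if any of these three qualifications is dropped.

### Previous work

Hopkins, Kamath and Majid [HKM22] gave the first polynomial-time pure-DP mean estimator using $\tilde O(d)$ samples. Hopkins, Kamath, Majid and Narayanan [HKMN23] obtained nearly optimal Gaussian rates through a reduction from robustness to privacy. Its inefficient form was found independently in [AUZ23]. These results estimate $\mu$. Their guarantees include an error of order $\sqrt{d/n}$, which is too large for Theorem 1.

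The only proof of Theorem 1 that I know is that of [CDMM26]. For part 1, it applies the inefficient reduction to a resilience-based estimator. For part 2, it adapts the sum-of-squares analysis of [KMZ22] to the empirical mean. It then builds a score from approximately feasible degree-6 pseudo-expectations. The sensitivity, quasi-convexity and computability of that score, and a sampler for quasi-convex scores, are imported from [HKMN23].

### What is new

The rates are those of [CDMM26]. The contribution is the score $S^1$ of Section 2 and the resulting proof. The sensitivity of $S^1$ is bounded by setting one weight to zero, and its accuracy follows by testing a matrix against one vector. Since $S^1$ is convex, ordinary log-concave sampling suffices.

Both parts of Theorem 1 then follow from one argument, given in Sections 2–5. It uses no pseudo-expectations, robust estimators or robustness reductions, and no lemma from the papers above. Section 6 derives the regression rates of [CDMM26] from the same score. I do not treat that paper's computational lower bounds.

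Several ideas are borrowed:

- Clipping in each direction appears in [CG17], and a related private score appears in [LKKO21].
- Minimising an eigenvalue over sample weights is standard in robust statistics, for example in [CDG19].
- Bounding sensitivity by optimising over fractional deletions is in the spirit of Lipschitz extensions [KNRS13].
- Private recentring appears in [BDKU20] and, with convex programs as scores, in [HKM22].
- Section 4 uses the backtracking idea of noisy binary search [FRPU94].
- Section 5 uses a variant of the bucketing in [CDMM26].

### Standard facts

**(P) Privacy** [DR14]. Privacy parameters add under adaptive composition. If replacing one sample changes a real statistic by at most $\Delta$ (its *sensitivity*), then adding Laplace noise of scale $\Delta/\varepsilon$ is $\varepsilon$-DP.

**(C) Concentration** [V18]. If $Z\sim N(0,V)$, then $|Z|^2\lesssim\operatorname{tr}V+L\|V\|$ with probability $1-e^{-L}$. Let $g_1,\dots,g_n\in\mathbb R^d$ be i.i.d., centred and isotropic, with subgaussian norm at most $K$. If $n\ge d+L$, then with probability $1-2e^{-L}$,
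$$\Big\|\frac1n\sum_i g_ig_i^\top-I\Big\|\lesssim K^2\sqrt{\frac{d+L}{n}}.$$

**(S) Sampling** [AK91; BST14, §6]. Let $f$ be convex and $G$-Lipschitz on $[-1,1]^d$, and let $0<\gamma\le1$. In $\operatorname{poly}(d,G,1/\gamma)$ steps, one can sample from a density that is pointwise within a factor $e^{\pm\gamma}$ of $e^{-f}/\int e^{-f}$. It suffices to evaluate $f$ within $\gamma/16$, as recalled in Appendix B.

Running times count arithmetic operations and draws of uniform or Laplace variables. They are polynomial in the input size and $\varepsilon$. It is enough to bound failure probabilities by $O(e^{-L})$, since increasing $L$ by a constant changes only the constants.

## 2. One private step

Write $\mathbb E_i$ for the average over $i\le n$, and $\operatorname{clip}_\tau$ for truncation to $[-\tau,\tau]$. The letter $v$ denotes a unit vector. For $z=(z_1,\dots,z_n)$ in $\mathbb R^d$ and $\tau>0$, define

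$$\bar z=\mathbb E_i z_i,\quad Q(z)=\mathbb E_i z_iz_i^\top,\quad W(z)=\|Q(z)-I\|,\quad
H_\tau(z)=\max_v\mathbb E_i\big(\langle z_i,v\rangle^2-\tau^2\big)_+ .$$

Parts 1 and 2 of the theorem use, respectively, the scores

$$S^0(\theta)=\tau\max_v\Big[\mathbb E_i\operatorname{clip}_\tau\langle z_i,v\rangle-\langle\theta,v\rangle\Big],$$

$$S^1(\theta)=\min_{p\in[0,1]^n}\left\{\lambda_{\max}\!\left(\mathbb E_i\,p_i\binom{\tau}{z_i}\binom{\tau}{z_i}^{\!\top}-\begin{pmatrix}\tau^2&\tau\theta^\top\\ \tau\theta&I\end{pmatrix}\right)+2\tau^2\,\mathbb E_i(1-p_i)\right\}.$$

Thus $S^1$ compares the first two moments of the data with $\theta$ and $I$, and it may delete samples at a fixed price. Put

$$E=H_\tau(z)\ \text{ for }S^0,\qquad E=H_\tau(z)+W(z)\ \text{ for }S^1 .$$

**Lemma 2.** *On every dataset, each score $S$ is convex and $\tau$-Lipschitz in $\theta$, has sensitivity at most $2\tau^2/n$, and satisfies*
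$$\big|\,S(\theta)-\tau|\theta-\bar z|\,\big|\le E\qquad\text{for all }\theta .$$

*Proof.* The score $S^0$ is a maximum of $\tau$-Lipschitz affine functions, and each clipped term lies in $[-\tau,\tau]$. The approximation follows from $\tau|t-\operatorname{clip}_\tau t|\le(t^2-\tau^2)_+$.

The expression minimised in $S^1$ is jointly convex in $(p,\theta)$ and $\tau$-Lipschitz in $\theta$. So $S^1$ is convex and $\tau$-Lipschitz.

For sensitivity to $z_j$, take an optimal $p$ and set $p_j=0$. This subtracts a positive semidefinite matrix, so $\lambda_{\max}$ does not increase. The penalty grows by at most $2\tau^2/n$, and the value no longer depends on $z_j$.

Taking all $p_i=1$ gives
$$S^1(\theta)\le\lambda_{\max}\begin{pmatrix}0&\tau(\bar z-\theta)^\top\\ \tau(\bar z-\theta)&Q(z)-I\end{pmatrix}\le\tau|\theta-\bar z|+W(z).$$

For the lower bound, test the matrix against $(1,v)/\sqrt2$, and then minimise over each $p_i$. With $t_i=\langle z_i,v\rangle$, this gives
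$$2S^1(\theta)\ge\mathbb E_i\min\{(\tau+t_i)^2,\,4\tau^2\}-\tau^2-2\tau\langle\theta,v\rangle-1.\tag{1}$$
Since $(\tau+t)^2-4\tau^2\le2(t^2-\tau^2)$, the minimum is at least $(\tau+t_i)^2-2(t_i^2-\tau^2)_+$. Hence
$$2S^1(\theta)\ge2\tau\langle\bar z-\theta,v\rangle-W(z)-2H_\tau(z).$$
Now maximise over $v$. ∎

Let $\mathrm{Step}(z,\tau,\varepsilon)$ be the exponential mechanism [MT07] that samples $\theta\in[-\tau,\tau]^d$ with density proportional to
$$\exp\!\big(-\varepsilon nS(\theta)/(8\tau^2)\big).$$
We allow a pointwise error factor $e^{\pm\gamma}$ in the density, where $\gamma=\min(\varepsilon,1)/4$.

**Lemma 3.** *Step is $\varepsilon$-DP, and with $S^1$ it runs in polynomial time. If $|\bar z|\le\tau$, then for every $L'>0$, with probability at least $1-e^{-L'}$,*
$$|\theta-\bar z|\le\frac{4E}{\tau}+\frac{16\tau(d+L')}{\varepsilon n}.\tag{2}$$

*Proof.* Replacing a sample changes the exponent by at most $\varepsilon/4$, and so changes the normalised density by a factor of at most $e^{\varepsilon/2}$. The sampling error contributes a further factor $e^{2\gamma}\le e^{\varepsilon/2}$.

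Evaluating $S^1$ means minimising an explicit convex function over a cube, which the ellipsoid method does to any required accuracy [GLS88]. After rescaling to $[-1,1]^d$, the exponent is $(\varepsilon n/8)$-Lipschitz. So (S) applies.

For accuracy, let $a=\varepsilon n/(8\tau)$. Let $\nu$ be the probability density on the cube proportional to $e^{-a|\theta-\bar z|}$. By Lemma 2, the output density is at most $e^{1/4+2aE/\tau}\nu$. The map $\theta\mapsto(\theta+\bar z)/2$ sends the cube into itself, so a change of variables gives $\mathbb E_\nu e^{a|\theta-\bar z|/2}\le2^d$. The output therefore satisfies
$$\mathbb E\,e^{a|\theta-\bar z|/2}\le e^{d+2aE/\tau},$$
and Markov's inequality gives (2). ∎

Inequality (2) explains both rates. On centred Gaussian data, $H_\tau$ is negligible for logarithmic $\tau$, so $S^0$ gives error about $d/(\varepsilon n)$. The score $S^1$ also pays $W\approx\sqrt{d/n}$. Balancing the two terms of (2) then gives $d^{3/4}/(\varepsilon^{1/2}n^{3/4})$.

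## 3. From constant error to the final rate

**Lemma 4.** *Let $g_1,\dots,g_n$ be i.i.d. $N(0,I_d)$, and let $h>0$. With probability at least $1-e^{-L}$,*
$$H_h(g)\lesssim\frac{d+L}{n}+e^{-h^2/16}.$$

*Proof.* Let $\mathcal N$ be a $\frac12$-net of the unit sphere of size at most $5^d$. The sphere lies in the convex hull of $2\mathcal N$, and $u\mapsto(\langle g_i,u\rangle^2-h^2)_+$ is convex. So
$$H_h(g)\le\max_{v\in\mathcal N}\mathbb E_i(4\langle g_i,v\rangle^2-h^2)_+ .$$
For $t\sim N(0,1)$,
$$\mathbb E\,e^{(4t^2-h^2)_+/16}\le1+e^{-h^2/16}\,\mathbb E\,e^{t^2/4}\le\exp\big(\sqrt2\,e^{-h^2/16}\big).$$
By independence, Markov's inequality and a union bound, with probability at least $1-e^{-L}$,
$$nH_h(g)/16\le\sqrt2\,ne^{-h^2/16}+d\log5+L.\qquad∎$$

**Proposition 5.** *Let $x_i$ be i.i.d. $N(\mu,I_d)$, with $n\ge D:=d+L$. Put $\delta=D/n$ when using $S^0$, and $\delta=\sqrt{D/n}$ when using $S^1$. There is an $\varepsilon$-DP procedure that takes a centre $c$, makes at most two calls to Step, and has the following guarantee.*

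*With probability $1-O(e^{-L})$ over the data, for every $c$ with $|c-\bar x|\le3$, the output satisfies*
$$|\hat x-\bar x|\lesssim\eta\sqrt{\log(e+1/\eta)}+\sqrt{\eta\delta}$$
*with probability at least $1-2e^{-L}$.*

*Proof.* If $\eta\ge1$, return $c$. Otherwise let $h=4\sqrt{\log(e/\eta)}$ and $g_i=x_i-\mu$. By (C) and Lemma 4, we may assume that
$$|\bar g|^2\lesssim D/n,\qquad W(g)\lesssim\sqrt{D/n},\qquad H_h(g)\lesssim D/n+\eta .$$
These events do not involve $c$.

Suppose that $|c-\bar x|\le\rho$, and let $z_i=x_i-c=g_i+(\bar z-\bar g)$. Then $Q(z)=Q(g)+\bar z\bar z^\top-\bar g\bar g^\top$. Also, for $\tau\ge2h$,
$$H_\tau(z)\le2H_h(g)+2|\bar z-\bar g|^2 .$$
So for either score, $E\lesssim\rho^2+\delta+\eta$.

Take $\tau=2h+\sqrt{(\rho^2+\delta)/\eta}$, which is at least $|\bar z|$. By (2), with probability $1-e^{-L}$, the new centre $c'=c+\mathrm{Step}(z,\tau,\varepsilon/2)$ satisfies
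$$|c'-\bar x|\le C\big(\rho\sqrt\eta+h\eta+\sqrt{\eta\delta}\big).$$
Apply this with $\rho=3$, and then again with $\rho$ equal to the resulting bound. The final error is $O(h\eta+\sqrt{\eta\delta})$. ∎

## 4. Reaching constant error

It remains to find a centre within distance 3 of $\bar x$. By (2), one step can halve a bound on the distance. Plain repetition would need about $(d+L)\log R/\varepsilon$ samples, because no step may fail. Allowing the search to back up reduces this to $(d\log R+L)/\varepsilon$.

A *probe* takes a centre $c$, a scale $s\ge1$ and a budget $\varepsilon'$. It is $\varepsilon'$-DP, and it returns either FAR or a point $c'$. Fix a dataset, a target $m\in\mathbb R^d$ and a constant $K\ge1$.

- The answer FAR is *correct* if $|c-m|>s$.
- The answer $c'$ is *correct* if $|c-m|\le Ks$ and $|c'-m|\le s/2$.

The probe is *reliable* for this dataset and target if, for all $c$, $s$ and $\varepsilon'\ge Kd/n$, it is correct with probability at least $1-e^{-\varepsilon'n/K}$.

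**Lemma 6.** *Let $R\ge2$ and $\varepsilon n\ge C_K(d\log R+L)$. There is an $\varepsilon$-DP algorithm making $O(\log R)$ probes with the following guarantee. If the probe is reliable and $|m|\le R$, then with probability $1-e^{-L}$ the output is within distance 3 of $m$.*

*Proof.* Let $J=\lceil\log_2R\rceil$ and $T=4J$. Start from $c=0$ and $j=J$. In each of $T$ rounds, probe $(c,2^j)$ with budget $\varepsilon/T$.

- On FAR, increase $j$ by 1.
- On a point $c'$, move $c$ to the projection of $c'$ onto the ball of radius $K2^j$ about $c$. Then replace $j$ by $\max(j-1,0)$.

Output one of the $T$ resulting centres that is within distance 2 of more than half of them, or $0$ if there is none. This is $\varepsilon$-DP by composition.

Let $k$ be the least nonnegative integer with $|c-m|\le2^k$, and put
$$\Phi=2\max(j,k)-j .$$
Initially $\Phi=J$. If $\Phi=0$, then $|c-m|\le1$.

A correct FAR has $k>j$, so it lowers $\Phi$ by 1. After a correct point, the new values satisfy $k\le j$, because projecting onto a ball containing $m$ cannot increase the distance to $m$. So every correct round takes $\Phi$ to at most $\max(\Phi-1,0)$. Any round raises $\max(j,k)$ by at most $\lceil\log_2(K+1)\rceil$. It therefore raises $\Phi$ by at most $B=2\lceil\log_2(K+1)\rceil+1$.

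If $F$ rounds are incorrect, then at most $J+BF$ rounds lower $\Phi$. So at most $J+(B+1)F$ rounds end with $\Phi>0$. When $F<J/(B+1)$, more than half of the centres are thus within 1 of $m$, and the output is within 3.

Reliability holds conditionally on the past. A union bound over sets of rounds gives
$$\Pr\Big[F\ge\frac J{B+1}\Big]\le2^T\exp\Big(-\frac{\varepsilon n}{4K(B+1)}\Big)\le e^{-L}.\qquad∎$$

**Lemma 7.** *There is a polynomial-time probe that is reliable for $m=\bar x$, with $K=10^7$, on every dataset whose empirical covariance $V$ satisfies $\|V-I\|\le1$.*

*Proof.* Let $z_i=x_i-c$ and $\rho=|\bar z|$, and use $S^1$. Since $Q(z)=V+\bar z\bar z^\top$, we have $E\le3+2\rho^2$ for every $\tau$. First take $\tau=10s$.

- If $\rho\le s$, Lemma 2 gives $S^1(0)\le15s^2=0.15\tau^2$.
- If $\rho\ge20s$, put $v=\bar z/\rho$ in (1). The $t_i$ have mean $\rho\ge2\tau$ and variance at most 2. By Chebyshev's inequality, at least 98% of them are at least $\tau$. So $S^1(0)\ge\tau^2$.

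Compute $S^1(0)$ within $\tau^2/(10n)$, so that the computed value has sensitivity at most $3\tau^2/n$. Add Laplace noise of scale $6\tau^2/(\varepsilon'n)$, and answer FAR if the result exceeds $\tau^2/2$. This test is $(\varepsilon'/2)$-DP. In each of the two cases, it errs with probability at most $\frac12e^{-\varepsilon'n/24}$.

If the answer is not FAR, return $c+\mathrm{Step}(z,20000s,\varepsilon'/2)$. Let $u=\varepsilon'n/K\ge d$. When $\rho\le20s$, apply (2) with $L'=2u$. Each of its two terms is at most $s/4$, so the returned point is correct. The total failure probability is at most $\frac12e^{-u}+e^{-2u}\le e^{-u}$. ∎

## 5. Proof of Theorem 1

By (C), with probability $1-O(e^{-L})$ we have $|\bar x|\lesssim R$ and $\|V-I\|\le1$. Lemmas 6 and 7, with budget $\varepsilon/2$, then give a centre $c$ with $|c-\bar x|\le3$. We spend the remaining budget on refining $c$ to $\hat x$, using $S^0$ for part 1 and $S^1$ for part 2. The output is $\hat\mu=\Lambda\hat x$.

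Proposition 5 holds for all centres at once, so it allows $c$ to depend on the data. Its last term is
$$\sqrt{\eta\delta}=\sqrt\varepsilon\,\eta\ \text{ for }S^0,\qquad
\sqrt{\eta\delta}=\frac{(d+L)^{3/4}}{\varepsilon^{1/2}n^{3/4}}\ \text{ for }S^1.\tag{3}$$
If $\Sigma$ is a multiple of $I$, one application of Proposition 5 finishes the proof.

In general, rotate so that $\Lambda$ is diagonal, with entries $\lambda_1\ge\dots\ge\lambda_d$. Split the coordinates into the $q=\lfloor\log_2d\rfloor+1$ blocks $\{i\le d:2^j\le i<2^{j+1}\}$. Apply Proposition 5 to block $j$, with budget $\varepsilon/(2q)$ and with $L+j$ in place of $L$. The failure probabilities sum to $O(e^{-L})$. The value of $\eta$ for block $j$ satisfies
$$\frac\eta d\le\eta_j\lesssim\frac{q\,(2^j+L)}{\varepsilon n}.$$

On block $j$, the matrix $\Lambda$ has norm $\lambda_{2^j}$. Since the eigenvalues are sorted,
$$2^j\lambda_{2^j}\le\operatorname{tr}\Lambda,\qquad 2^{3j/4}\lambda_{2^j}\le\|\Lambda\|_{4/3}.$$
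By (3), each block of $\Lambda(\hat x-\bar x)$ therefore has norm at most a constant times
$$q\sqrt{\log(e+d/\eta)}\;\alpha_{\rm stat}+\sqrt q\cdot\begin{cases}\sqrt\varepsilon\,\alpha_{\rm stat}&\text{for }S^0,\\ \alpha_{\rm comp}&\text{for }S^1.\end{cases}$$
Summing squares over the blocks multiplies this bound by $\sqrt q$. Privacy follows by composition, and the running time follows from Lemmas 3, 6 and 7. ∎

## 6. Linear regression

This section is not needed for Theorem 1. It recovers the private regression rates of [CDMM26]. The proof there separates cases by prior variance, and in the hardest case it uses three successive sum-of-squares programs.

Let $w\sim N(0,\sigma^2I_d)$ and $y_i=\langle w,x_i\rangle+\xi_i$. Here the vectors $g_i=(x_i,\xi_i)$ are i.i.d. $N(0,I_{d+1})$ and independent of $w$. With $A=Q(x)$ and $\lambda=1/(n\sigma^2)$, the posterior mean is
$$m=(A+\lambda I)^{-1}\,\mathbb E_i\,y_ix_i .$$

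**Theorem 8.** *Let $\varepsilon\le1$ and $n\ge C\big(d\log(2+\sigma\sqrt d)+L\big)/\varepsilon$. Put $\ell=\log(e/\eta)$ and $\delta=\sqrt{(d+L)/n}$. There is an $\varepsilon$-DP estimator of $m$ with error $O(\ell^4\eta)$, and a polynomial-time one with error $O\big(\ell^4(\eta+\sqrt{\eta\delta})\big)$. Each succeeds with probability at least $1-\beta$.*

*Proof.* Given the data, $w-m\sim N\big(0,(nA+\sigma^{-2}I)^{-1}\big)$. So by (C) we may assume that $W(g)\lesssim\delta$, $|w-m|\lesssim\delta$ and $|m|\lesssim R:=2+\sigma\sqrt{d+L}$. Note that $d\log R\le d\log(2+\sigma\sqrt d)+L$. By Lemma 4, for a large constant $h_0$ we may also assume that
$$W(g),\quad H_{h_0}(g),\quad |w-m|\ \le\ 1/200 .$$

**The update.** Given a centre $c$, let $r_i=y_i-\langle c,x_i\rangle=\langle g_i,(w-c,1)\rangle$. For parameters $a>0$ and $h\ge2$, put $\kappa=2ah$ and
$$z_i=\operatorname{clip}_\kappa(r_i)\,x_i,\qquad c'=\frac{c+\theta}{1+\lambda},$$
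where $\theta$ is the output of Step on $z$ with some $\tau\ge\kappa h$. Each $z_i$ depends on only one sample, so the update is as private as Step. Since the clipped residuals are bounded by $\kappa$ and $\|A\|\le2$,
$$\|Q(z)\|\le2\kappa^2,\qquad|\bar z|\le2\kappa\le\tau,\qquad H_\tau(z)\le\kappa^2H_h(g).\tag{4}$$

If $a\ge|(w-c,1)|$, then
$$|c'-m|\le W(g)\,|c-m|+2aH_h(g)+|\theta-\bar z|.\tag{5}$$
The first term comes from the identity
$$c+\mathbb E_i r_ix_i-(1+\lambda)m=(A-I)(m-c).$$
The second bounds $|\bar z-\mathbb E_i r_ix_i|$. To see this, average the inequality
$$|t|\,(|u|-2h)_+\le(t^2-h^2)_++(u^2-h^2)_+$$
with $t=\langle x_i,v\rangle$ and $u=r_i/a$. The inequality is trivial for $|u|\le2h$, and otherwise follows from $|tu|\le(t^2+u^2)/2$.

**Reaching constant error.** Consider $U=\mathbb E_i\min\{r_i^2,(10h_0s)^2\}$, which has sensitivity $O(s^2/n)$.

- If $|c-m|\le s$, then $U\le2|(w-c,1)|^2\le10s^2$.
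- If $|c-m|\ge11s$, then $|(w-c,1)|\ge10s$. So $U\ge100s^2\big(1-W(g)-H_{h_0}(g)\big)\ge50s^2$.

The probe spends half its budget on adding Laplace noise to $U$, and answers FAR if the result exceeds $30s^2$. Otherwise it spends the other half on the update, with $a=13s$, $h=h_0$, and $\tau$ a large constant times $s$.

When $|c-m|\le11s$, the first two terms of (5) total at most $37s/200<s/4$. By (4), $E\lesssim s^2$. So for $K$ large, (2) with $L'=2\varepsilon'n/K$ bounds the third term by $s/4$. As in Lemma 7, the probe is reliable. Lemma 6, with budget $\varepsilon/2$, gives $|c-m|\le3$.

**Refinement.** Now take $a=5$ and $h=4\sqrt\ell$. By Lemma 4, we may assume that $H_h(g)\lesssim\eta$. Suppose that $|c-m|\le\rho\le3$. For $S^0$, (4) gives $E\lesssim\ell\eta$.

For $S^1$ we must also bound $W(z)$. The vectors $z_i^0=\operatorname{clip}_\kappa(\xi_i)x_i$ do not depend on $c$. They are i.i.d., centred and $O(\kappa)$-subgaussian, with covariance $(1-O(\eta))I$. By (C), we may assume that $W(z^0)\lesssim\kappa^2\delta+\eta$. Next,
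$$\big|\operatorname{clip}_\kappa(r_i)^2-\operatorname{clip}_\kappa(\xi_i)^2\big|\le\min\big\{\kappa^2,\ 2\kappa|\langle x_i,w-c\rangle|\big\}.$$
Multiply by $\langle x_i,v\rangle^2\le(\langle x_i,v\rangle^2-h^2)_++h^2$ and average over $i$. This gives
$$\|Q(z)-Q(z^0)\|\le\kappa^2H_h(g)+4\kappa h^2|w-c|.$$
Hence $E\lesssim\ell^{3/2}(\rho+\delta+\eta)$, for all such $c$ at once.

Run $T=\lceil\log_2(1/\eta)\rceil$ updates, each with budget $\varepsilon/(2T)$, and use $L'=L+\log T$. The last term of (2) is then $O(\tau\ell^2\eta)$.

- For $S^0$, take $\tau=\kappa h$. Then $|\theta-\bar z|\lesssim\ell^3\eta$.
- For $S^1$, take $\tau=\kappa h+\sqrt{(\rho+\delta)/\eta}$. Then $|\theta-\bar z|\lesssim\ell^3\eta+\ell^2\sqrt{\eta(\rho+\delta)}$.

Since $C\ell^2\sqrt{\eta\rho}\le\rho/4+C^2\ell^4\eta$, inequality (5) gives $|c'-m|\le\rho/2+b$. Here $b=O(\ell^4\eta)$ for $S^0$, and $b=O\big(\ell^4(\eta+\sqrt{\eta\delta})\big)$ for $S^1$.

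If $b\ge1$, skip the updates and return the centre with error at most 3. Otherwise use the successive bounds $\rho_0=3$ and $\rho_{t+1}=\rho_t/2+b$. They never exceed 3, and $\rho_T\le3\eta+2b$. ∎

## Appendix A. The qualifications in Theorem 1 are needed

Take $\Sigma=I$, so that $\Lambda=\lambda I$ with $\frac12\le\lambda\le1$. Let $M$ be any $\varepsilon$-DP estimator. Obtain $x'$ from $x$ by setting the first $k$ samples to zero. For each fixed $x$, the laws of $M(x)$ and $M(x')$ are within a factor $e^{\varepsilon k}$ of each other.

**Small $\beta$.** Take $d=1$, $k=n$ and $r=\sqrt{\varepsilon n}\ge1$. Then $M(x')$ is independent of $\bar x\sim N(0,1+1/n)$, so
$$\Pr[|M(x)-\lambda\bar x|>r]\ge e^{-\varepsilon n}\Pr[|\bar x|>2r]\ge e^{-O(\varepsilon n)}.$$
If $L$ is a large constant times $\varepsilon n$, then $\alpha_{\rm stat}=O(1)$, yet the error exceeds $\sqrt{\varepsilon n}$ with probability more than $\beta$. So $n\gtrsim L/\varepsilon$ cannot be dropped.

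**Large $\varepsilon$.** Let $1\le\varepsilon\le d$ and $k=\lfloor d/\varepsilon\rfloor\le n$. Given $\mu$ and $x'$, the vector $\bar x$ is Gaussian with covariance $kI/n^2$. Bounding its density by the maximum value gives
$$\Pr[|M(x)-\lambda\bar x|\le r]\le e^{\varepsilon k}\big(Crn/\sqrt{kd}\big)^d .$$
For $\beta=1/2$, this forces $r\gtrsim d/(n\sqrt\varepsilon)\asymp\sqrt\varepsilon\,\alpha_{\rm stat}$. So part 1 needs the factor $1+\sqrt\varepsilon$.

For $\varepsilon=d$ and $n=\sqrt d$, the same bound gives $r\gtrsim1$, while $\alpha_{\rm stat}+\alpha_{\rm comp}\lesssim d^{-1/8}$. So the term $C(d+L)$ cannot be dropped from the hypothesis of part 2.

## Appendix B. Sampling with inexact evaluations

We recall the grid-walk argument of [AK91, BST14] to show that inexact evaluation is harmless in (S). Assume that $G\ge1$.

Divide $[-1,1]^d$ into equal cubic cells of side $b=2/\lceil16G\sqrt d/\gamma\rceil$. On each cell, let $\tilde f$ be the deterministically computed value of $f$ at the centre. Then $|\tilde f-f|\le\gamma/8$, so the densities $\tilde\pi\propto e^{-\tilde f}$ and $\pi\propto e^{-f}$ agree within $e^{\pm\gamma/4}$.

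Run the lazy Metropolis walk for $\tilde\pi$ on the cells. It moves to each adjacent cell with probability $\Omega(1/d)$. The stationary flow through a face is therefore $\Omega(b/d)$ times the integral of $\pi$ over that face.

For a log-concave density $\pi$ on a convex body of diameter $\Delta$, the interior boundary of a set $U$ has $\pi$-surface measure at least $\min\{\pi(U),1-\pi(U)\}/\Delta$ [LS93]. So the walk has conductance $\phi\gtrsim b/d^{3/2}$.

After $t$ steps, a lazy reversible chain has relative pointwise error at most $(1-\phi^2/2)^t/\tilde\pi_{\min}$ [SJ89]. Here the least cell probability satisfies $\log(1/\tilde\pi_{\min})\lesssim d\log(2/b)+G\sqrt d$. Thus $\operatorname{poly}(d,G,1/\gamma)$ steps make the relative error at most $\gamma/4$. A uniform point of the final cell has the density required in (S).
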